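\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ap}{\mathbb{A}_p}
\newcommand{\Al}{\mathbb{A}_p^{\mathrm{loc}}}
\newcommand{\ag}{\alpha\cdot\gamma}
\newcommand{\bg}{\beta\cdot\gamma}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\gr}{gr}
\begin{document}

\title{Fredholm and Isomorphism Criteria for\\ Semielliptic Operators with General Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among all locally doubling weights on $\R^n$, we determine those for which a
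homogeneous semielliptic system is an isomorphism between weighted Sobolev
spaces, and those for which it is Fredholm. Kernel and range are given
explicitly. The order is unrestricted, and mixed orders are allowed. For local
Muckenhoupt weights, the Fredholm criterion extends to coefficients of vanishing
mean oscillation, which need not have a limit at infinity.
\end{abstract}

\noindent\textbf{Keywords:} Semielliptic Operator, Fredholm Operator,
Isomorphism, Muckenhoupt Weight

\section{Introduction}

Fix $n\ge2$ and positive integers $\ell_1,\dots,\ell_n$, and put
\[
\ell=\max_k\ell_k,\qquad \gamma_k=\ell/\ell_k,\qquad
Q=\|\gamma\|=\gamma_1+\dots+\gamma_n .
\]
An operator with constant complex $m\times m$ coefficients,
\begin{equation}\label{op}
\cL u=\sum_{\ag=\ell}A_\alpha\partial^\alpha u ,
\end{equation}
is \emph{semielliptic} when its symbol $L(\xi)$, obtained by writing $\ii\xi$
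for $\partial$, has nonzero determinant for real $\xi\ne0$. Under the same
condition on the symbol we treat, more generally, the mixed order systems
\begin{equation}\label{sys}
(\cL u)_i=\sum_{j=1}^m\cL_{ij}u_j,\qquad
\cL_{ij}=\sum_{\ag=\tau_j-\sigma_i}a_{ij\alpha}\partial^\alpha ,
\end{equation}
of the type introduced by Volevich \cite{V}. Here each $\sigma_i$ and $\tau_j$
is an integer multiple of every $\gamma_k$, and
\[
0=\sigma_1\le\dots\le\sigma_m<\ell,\qquad 0<\tau_1\le\dots\le\tau_m=\ell .
\]
The operator \eqref{op} is the case $\sigma_i=0$, $\tau_j=\ell$.

Throughout, $1<p<\infty$ and $1/p+1/q=1$. We set
\[
\rho(x)=\max_k|x_k|^{1/\gamma_k},\qquad \Lambda=1+\rho,\qquad
B(x,r)=\{y:\rho(x-y)<r\},
\]
and call the ball $B(x,r)$ \emph{admissible} if $r\le\Lambda(x)/2$. A
\emph{weight} is a positive function $w\in L^p_{loc}$ with
$w^{-1}\in L^q_{loc}$. It is \emph{locally doubling} if
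$\|w\|_{p,2B}\le C\|w\|_{p,B}$ whenever $2B$ is admissible. We write $w\in\Ap$ if
\begin{equation}\label{ap}
\|w\|_{p,B}\,\|w^{-1}\|_{q,B}\le C|B|
\end{equation}
for all balls $B$; this says that $w^p$ is an anisotropic Muckenhoupt weight.
We write $w\in\Al$ if \eqref{ap} holds for admissible balls.

Given $w$, we always put $v=\Lambda^\ell w$. Let $H^r_v$ be the Banach space of
functions whose weak derivatives give a finite value to
\[
\|u\|_{H^r}=\Big(\sum_{\ag\le r}\|v\Lambda^{\ag-r}\partial^\alpha u\|_p^p\Big)^{1/p}.
\]
Our subject is the bounded mapping
\begin{equation}\label{map}
\cL:\ X=\prod_jH^{\tau_j}_v\ \longrightarrow\ Y=\prod_iH^{\sigma_i}_v .
\end{equation}
For \eqref{op} and $w=\Lambda^s$ this is, up to equivalent norms, the mapping
$W^{\ell,p}_s\to W^{0,p}_{s+\ell}$ of Hile \cite{H}. His main theorem states
that if $Q>\ell$, it is an isomorphism exactly when $-Q/p<s<Q/q-\ell$.

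We prove (Theorem \ref{main}) that for every locally doubling weight, and with
no relation assumed between $Q$ and $\ell$,
\begin{align}
\text{\eqref{map} is an isomorphism}&\iff w\in\Ap\ \text{ and }\ \Lambda^\ell w\in\Ap,
\label{iso}\\
\text{\eqref{map} is Fredholm}&\iff w\in\Al\ \text{ and }\ I(w)\cap E=\emptyset .
\label{fred}
\end{align}
Here $I(w)$ is a compact interval of growth rates of $w$, defined in
Section 4, with $I(\Lambda^s)=\{s\}$, and
\[
E=(-Q/p-\Gamma)\cup(Q/q-\ell+\Gamma),\qquad
\Gamma=\{\ag:\alpha\text{ a multi-index}\}.
\]
In the Fredholm case we find the kernel, the range, and the index. The doubling
hypothesis cannot be deleted (Example \ref{heat}). We also show
(Theorem \ref{var}) that for $w\in\Al$ the condition $I(w)\cap E=\emptyset$
remains necessary and sufficient when the coefficients in \eqref{op} are
bounded, uniformly semielliptic, and of vanishing mean oscillation.

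The earlier whole-space theory concerns weights of power type. Cantor \cite{Ca}
and McOwen \cite{Mc} treated the Laplacian. Lockhart \cite{Lo} and Lockhart and
McOwen \cite{LM} found the Fredholm exponents for elliptic equations and systems
whose leading coefficients are continuous and converge at infinity. Elton
\cite{El} allows limits depending on the direction, a case not covered here.
Outside the elliptic class, Hile and Mawata \cite{HM} developed the Fredholm
theory of the heat operator. Demidenko \cite{D1} proved the case $s=-\ell$ of
Hile's isomorphism statement, and later obtained isomorphism theorems for
Volevich systems and in further scales \cite{D2,D3}. Tumanyan \cite{Tu} has
Fredholm criteria, in different spaces, for hypoelliptic operators with special
variable coefficients.

Muckenhoupt's condition is a familiar sufficient condition for weighted
estimates; see for instance Farwig and Sohr \cite{FS} and Dong and Kim \cite{DK}.
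The closest converse we know is due to Cejas and Dur\'an \cite{CD}. They derive
a local Muckenhoupt condition from the weighted estimate for the Dirichlet
problem for a power of the Laplacian in a bounded domain. To our knowledge the
equivalences \eqref{iso} and \eqref{fred} are new even for the Laplacian,
\eqref{fred} is new for general semielliptic operators even when $w=\Lambda^s$,
and Theorem \ref{var} is new even for elliptic operators.

Several of our tools are borrowed. Subtracting Taylor polynomials from
potentials is the method of \cite{Mc,Lo}. That a general weight contributes an
interval of indices to a Fredholm criterion was found by B\"ottcher and
Spitkovsky \cite{BS} for Wiener--Hopf operators. Other sources are named where
they are used.

\section{Notation and Preliminaries}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$.
Let $t^\gamma x=(t^{\gamma_1}x_1,\dots,t^{\gamma_n}x_n)$. Homogeneity and degree
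refer to these dilations, so $x^\alpha$ has degree $\ag$. The homogeneous
polynomials of degree $d$ form a space $\cP_d$, which is zero if
$d\notin\Gamma$. Since $\gamma_k\ge1$, $\rho$ obeys the triangle inequality.
Balls are rectangular boxes, of measure $2^nr^Q$. We write $L^p_v=H^0_v$, and
\[
D_0=B(0,1),\qquad D_j=B(0,2^j)\setminus B(0,2^{j-1})\quad(j\ge1).
\]
Fix $\chi\in C_0^\infty(B(0,1))$ equal to $1$ near $\{\rho\le1/2\}$, and let
$\chi_k(x)=\chi(2^{-k\gamma}x)$. The gradient of $\chi_k$ is supported in $D_k$.

If $r\ge0$ is an integer multiple of every $\gamma_k$, the functions
$h_{\nu,r}(\xi)=(-\ii\xi_\nu)^{r/\gamma_\nu}/\sum_k\xi_k^{2r/\gamma_k}$ are
smooth for $\xi\neq0$, homogeneous of degree $-r$, and satisfy
\begin{equation}\label{unit}
\sum_{\nu=1}^nh_{\nu,r}(\xi)\,(\ii\xi_\nu)^{r/\gamma_\nu}=1 .
\end{equation}

We use three groups of known facts.
\begin{itemize}
\item[(F1)] If $v\in\Ap$, the maximal operator $\mathcal M$ over balls is
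bounded on $L^p_v$. Moreover $g=v^p$ and $g=v^{-q}$ satisfy a reverse H\"older
inequality $(|B|^{-1}\int_Bg^t)^{1/t}\le C|B|^{-1}\int_Bg$. The constants, and
$t>1$, depend on $v$ only through the constant in \eqref{ap} \cite{Cal}. The
John--Nirenberg inequality holds for the space $BMO$ defined by these balls
\cite{CW}.
\item[(F2)] Call $\kappa$ a \emph{Mikhlin symbol} if
$|\partial^\alpha\kappa|\le C_\alpha\rho^{-\ag}$ off the origin, for all
$\alpha$. Then the Fourier multiplier $\kappa(D)$ is bounded on $L^p_v$ for
$v\in\Ap$, and its kernel is $O(\rho^{-Q})$ off the origin. The bounds depend on
$\kappa$ and $v$ only through the $C_\alpha$ and the constant in \eqref{ap}
\cite{FHL,Lor}. In particular they are uniform for the dilates
$\kappa(t^\gamma\xi)$.
\item[(F3)] A scalar semielliptic operator $\mathcal D$ with homogeneous symbol
has a fundamental solution and is hypoelliptic \cite[Ch.~10--11]{Ho}. By the
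closed graph theorem and scaling, $\mathcal Dh=0$ in $B(x,r)$ implies
$|\partial^\beta h(x)|\le C_\beta r^{-\bg}\sup_{B(x,r)}|h|$.
\end{itemize}
We apply (F3) to $\mathcal D=\det\cL$. Note that $\tau_i\ge\sigma_i$ for each
$i$, since otherwise $L$ would have a zero block of size $(m-i+1)\times i$ and
be singular. Thus $\det L$ is homogeneous of positive degree.

For real $e$ let $\Pi_eh=\sum_{\ag<e}\partial^\alpha h(0)x^\alpha/\alpha!$.

\begin{lemma}\label{taylor}
Suppose $|\partial^\alpha h|\le C_\alpha AR^{-\ag}$ on $\{\rho\le R\}$ for all
$\alpha$. Then for $\rho(x)\le r\le R$,
\[
|\partial^\beta(h-\Pi_eh)(x)|\lesssim AR^{-\bg}(r/R)^{\max(e-\bg,\,0)}
\le Ar^{-\bg}(r/R)^e .
\]
\end{lemma}

\begin{proof}
Scale to $R=1$. We have $\partial^\beta\Pi_eh=\Pi_{e-\bg}\partial^\beta h$.
Apply the ordinary Taylor formula, of order greater than $e$, to
$\partial^\beta h$, and use $|x^\alpha|\le\rho(x)^{\ag}$ and
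$|x|\lesssim\rho(x)$ for $\rho(x)\le1$.
\end{proof}

Let $b=(b_j)_{j\ge0}$ be a positive sequence with $b_{j+1}\approx b_j$. Its
\emph{growth interval} is $\gr b=[\lambda_-,\lambda_+]$, where
\begin{align*}
\lambda_-&=\sup\{\lambda:\ b_k/b_j\gtrsim2^{\lambda(k-j)}\text{ for all }k\ge j\},\\
\lambda_+&=\inf\{\lambda:\ b_k/b_j\lesssim2^{\lambda(k-j)}\text{ for all }k\ge j\}
\end{align*}
are the Matuszewska--Orlicz indices. Part (b) of the next lemma is a form of
Ridge's theorem on weighted shifts \cite{Ri}.

\begin{lemma}\label{seq}
(a) $\gr b\subset(0,\infty)$ if and only if $\sum_{i\le k}b_i^p\lesssim b_k^p$.

(b) If $\sum_{j<i<k}b_i^p\lesssim b_j^p+b_k^p$ for $J\le j<k$, then
$0\notin\gr b$.
\end{lemma}

\begin{proof}
(a) Necessity follows by summing a geometric series. Conversely, if
$S_k=\sum_{i\le k}b_i^p\le Cb_k^p$, then $S_{k-1}\le(1-1/C)S_k$. Hence
$b_j^p\le C(1-1/C)^{k-j}b_k^p$ for $j\le k$.

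(b) If $\inf b_k>0$, take $j=J$ and apply (a). Otherwise let $k\to\infty$ along
a subsequence on which $b_k\to0$. This gives $T_j=\sum_{i\ge j}b_i^p\le Cb_j^p$,
so $T_{j+1}\le(1-1/C)T_j$, and $\gr b\subset(-\infty,0)$.
\end{proof}

\section{A Kernel for Homogeneous Symbols}

When $Q\le\ell$ the entries of $L^{-1}$ need not be locally integrable. The
following kernel takes the place of a fundamental solution.

\begin{lemma}\label{kernel}
Let $M$ be smooth off the origin and homogeneous of degree $-\mu-Q$, where
$\mu\in\R$. There is a tempered distribution $K=K'+K''$ such that
$\widehat K=M$ off the origin, $\widehat{K'}=(1-\chi)M$, $K''\in C^\infty(\R^n)$,
and
\begin{equation}\label{kb}
|\partial^\beta K(x)|\le C_\beta\,\rho(x)^{\mu-\bg}\log(2+\rho(x))
\qquad(\rho(x)\ge1/8).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$ define $K_i$ by
$\widehat{K_i}(\xi)=M(\xi)[\chi(2^{(i-1)\gamma}\xi)-\chi(2^{i\gamma}\xi)]$. Then
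$K_0$ is a Schwartz function and $K_i(x)=2^{i\mu}K_0(2^{-i\gamma}x)$. Let $e$ be
the least element of $\Gamma$ exceeding $\mu$, and set
\[
K'=\sum_{i\le0}K_i,\qquad K''=\sum_{i\ge1}(K_i-\Pi_eK_i).
\]
The first series converges as a tempered distribution, with the stated
transform. Let $R=\max(1,\rho(x))$. By Lemma \ref{taylor},
\[
\sum_{2^i>R}|\partial^\beta(K_i-\Pi_eK_i)(x)|\lesssim
\sum_{2^i>R}2^{i\mu}R^{-\bg}(R/2^i)^e\lesssim R^{\mu-\bg}.
\]
Thus the second series converges in $C^\infty$, and its partial sums are bounded
by a fixed power of $\Lambda$. Polynomials have transforms supported at $0$, so
$\widehat K=M$ elsewhere.

If $\rho(x)\ge1/8$ and $2^i\le R$, then
$|\partial^\beta K_i(x)|\lesssim2^{i(\mu-\bg)}(2^i/R)^N$ for every $N$. These
terms sum to $O(R^{\mu-\bg})$. Finally, the monomials in $\Pi_eK_i$ have degrees
$d\le\mu$ and coefficients $O(2^{i(\mu-d)})$. So each of the at most $\log_2R$
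polynomials with $1<2^i\le R$ contributes $O(R^{\mu-\bg})$.
\end{proof}

\section{Weights and Function Spaces}

Multiplying a weight by a power of $\Lambda$ preserves local doubling and
membership in $\Al$. By H\"older's inequality the left side of \eqref{ap} is at
least $|B|$. It follows that each $w\in\Al$ is locally doubling, and so is
$w^{-1}$ with the exponent $q$. For any weight put
\[
w_j=2^{-jQ/p}\|w\|_{p,D_j}.
\]

\begin{lemma}\label{comp}
Let $w$ be locally doubling, and fix $\varepsilon>0$.

(a) $w_{j+1}\approx w_j$, and $\|w\|_{p,B}\approx\|w\|_{p,D_j}$ for admissible
balls $B$ with center in $D_j$ and radius at least $\varepsilon2^j$.

(b) If \eqref{ap} holds for the balls $B(x,r)$ with
$r\le\varepsilon\Lambda(x)$, then $w\in\Al$.

(c) If $w\in\Al$, then $\|w^{-1}\|_{q,D_j}\approx2^{jQ/q}/w_j$.
\end{lemma}

\begin{proof}
Let $B_x=B(x,\Lambda(x)/8)$. If $y\in B_x$, then $B_y\subset4B_x$ and
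$B_x\subset4B_y$, so $\|w\|_{p,B_x}\approx\|w\|_{p,B_y}$. Since $n\ge2$, any two
points of $D_j\cup D_{j+1}$ are joined by a bounded number of such steps. Also
$D_j$ is covered by boundedly many $B_x$ with $x\in D_j$, and it contains an
admissible ball of radius $\approx2^j$. Together with doubling for concentric
balls, this gives (a). For (b), cover a larger admissible ball by boundedly many
balls $B(x,\varepsilon\Lambda(x))$ and use (a). For (c), apply (a) to $w$ and to
$w^{-1}$.
\end{proof}

For locally doubling $w$ we can now define
\[
I(w)=\gr\,(w_j).
\]
Thus $I(v)=I(w)+\ell$.

\begin{lemma}\label{global}
$w\in\Ap$ if and only if $w\in\Al$ and $I(w)\subset(-Q/p,Q/q)$.
\end{lemma}

\begin{proof}
Let $w\in\Al$. A ball that is not admissible lies in a ball $B(0,2^k)$ of
comparable radius, so only the balls $B(0,2^k)$ need be tested. Put
$a_j=\|w\|_{p,D_j}$ and $a_j'=\|w^{-1}\|_{q,D_j}$. Since $a_ka_k'\approx2^{kQ}$,
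\eqref{ap} holds for these balls exactly when $\sum_{j\le k}a_j^p\lesssim a_k^p$
and $\sum_{j\le k}(a'_j)^q\lesssim(a'_k)^q$. Apply Lemma \ref{seq}(a), noting
that $\gr a=I(w)+Q/p$ and $\gr a'=Q/q-I(w)$.
\end{proof}

The reflection argument in the next proof follows Rychkov \cite{Ry}.

\begin{lemma}\label{ext}
Let $v\in\Al$.

(a) On each ball $B_0$, $v$ agrees with a weight in $\Ap$. The constant of that
weight is uniform over admissible $B_0$.

(b) If $\kappa$ is a Mikhlin symbol, $g$ vanishes outside $D_k$, and
$|j-k|\le3$, then $\|v\,\kappa(D)g\|_{p,D_j}\lesssim\|vg\|_p$.
\end{lemma}

\begin{proof}
(a) Let $B_0$ have radius $r_0$. A ball inside $B_0$ that is not admissible has
radius greater than $1/2$, and greater than $r_0/2$ if $B_0$ is admissible. So
\eqref{ap} holds for all balls inside $B_0$, with the asserted uniformity.
Extend $v$ from the box $B_0$ by repeated even reflection. A ball of radius
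$r\le r_0$ folds, at most $2^n$ to one, into a ball of radius $r$ inside $B_0$.
A larger ball meets $O((r/r_0)^Q)$ copies of $B_0$. In both cases \eqref{ap}
follows.

(b) Split $g$ into boundedly many pieces $g'$, each supported in a ball $B_x$
with $x\in D_k$. On $2B_x$ use (a) and (F2). Outside $2B_x$ we have
$|\kappa(D)g'|\lesssim2^{-kQ}\|g'\|_1$, and H\"older's inequality and
Lemma \ref{comp} finish the proof.
\end{proof}

We record some properties of $H^r_v$. Write $\|u\|_{H^r(D_j)}$ for the norm
computed over $D_j$. Since $|\partial^\alpha\chi_k|\lesssim\Lambda^{-\ag}$,
Leibniz' rule shows that $\chi_ku\to u$ in $H^r_v$. So functions of compact
support are dense. If $v\in\Al$, Lemma \ref{comp}(c) gives
\begin{equation}\label{L1}
\|u\|_{1,D_j}\lesssim2^{j(r+Q/q)}v_j^{-1}\|u\|_{H^r(D_j)} ,
\end{equation}
and so $H^r_v$ embeds continuously in the tempered distributions. Moreover,
uniformly for $P$ in the unit sphere of $\cP_d$,
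\begin{equation}\label{pn}
\|P\|_{H^r(D_j)}\approx v_j2^{j(d+Q/p-r)} .
\end{equation}
For the lower bound, note that $|P|\gtrsim2^{jd}$ on a ball in $D_j$ of radius
$\approx2^j$, and use Lemma \ref{comp}(a). For large $j$, \eqref{pn} persists
when terms of lower degree are added to $P$. Hence the polynomials in $H^r_v$
form a finite dimensional space.

\section{A Necessary Condition on the Weight}

Here we derive the local Muckenhoupt condition from solvability alone, without
a formula for the solutions. We first need a mean value inequality for doubling
weights. Its proof uses the familiar device of maximizing a function times a
power of the distance to the boundary.

\begin{lemma}\label{mean}
Let $v$ be locally doubling, and let $B=B(y,r)$ with $r\le\Lambda(y)/8$. If
$(\det\cL)h=0$ near $\overline B$, then
$|h(y)|\,\|v\|_{p,B}\lesssim\|vh\|_{p,B}$.
\end{lemma}

\begin{proof}
For $x\in B$ the ball $B(x,2r)$ is admissible and contains $B$. By doubling,
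there is $N>0$ with
\[
\|v\|_{p,B(x,t)}\gtrsim(t/r)^N\|v\|_{p,B}\qquad(x\in B,\ 0<t\le r).
\]
Assume $h(y)\ne0$. Put $d(x)=r-\rho(x-y)$, let $x$ maximize $d^N|h|$ on
$\overline B$, and write $d=d(x)>0$. On $B(x,d/2)$ we have $|h|\le2^N|h(x)|$. By
(F3), $|h|\ge|h(x)|/2$ on $B(x,cd)$, for a fixed small $c>0$. Therefore
\[
\|vh\|_{p,B}\gtrsim|h(x)|(d/r)^N\|v\|_{p,B}\ge|h(y)|\,\|v\|_{p,B}.\qedhere
\]
\end{proof}

The next lemma recovers the integral of the right hand side from the highest
derivatives of a solution on a surrounding shell. Let $\mathbf e$ be the first
coordinate vector of $\mathbb C^m$.

\begin{lemma}\label{flux}
Let $B=B(x_0,r)$, let $f\in L^1$ vanish outside $B$, and suppose
$\cL u=f\mathbf e$ in $5B$. Then $|\int f|\lesssim|B|\,H$, where
\[
H=\max\{|\partial^\alpha u_j(y)|:\ 1\le j\le m,\ \ag=\tau_j,\
2r\le\rho(y-x_0)\le4r\}.
\]
\end{lemma}

\begin{proof}
In $5B\setminus\overline B$ we have $(\det\cL)u_j=0$, so $u$ is smooth there.
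Replacing $u_j$ by $r^{-\tau_j}u_j(x_0+r^\gamma x)$, we may take $B=B(0,1)$. Let
$\Omega=\{5/2\le\rho\le7/2\}$ and fix $y_0\in\Omega$.

For fixed $j$, call $\beta$ \emph{high} if $\beta\ge\alpha$ for some $\alpha$
with $\ag=\tau_j$. Since each $\tau_j/\gamma_k$ is an integer, there is $N$ such
that all $\beta$ with $|\beta|\ge N$ are high. By (F3),
$|\partial^\beta u_j|\le C_\beta H$ on $\Omega$ for high $\beta$. Set
\[
\tilde u_j=u_j-\sum_{\beta\text{ not high}}
\partial^\beta u_j(y_0)\frac{(x-y_0)^\beta}{\beta!}.
\]
The high derivatives of $\tilde u_j$ equal those of $u_j$, and the others vanish
at $y_0$. Each point of $\Omega$ is joined to $y_0$ by a path in $\Omega$ of
bounded length. Descending induction on $|\beta|$, starting from $N$, now gives
$|\tilde u_j|\lesssim H$ on $\Omega$.

Since $\sigma_1=0$, the operator $\cL_{1j}$ contains only high derivatives, so
$f=\sum_j\cL_{1j}\tilde u_j$. Choose $\psi\in C_0^\infty(B(0,7/2))$ equal to $1$
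on $B(0,5/2)$. Then
\[
\int f=\int\psi f=\sum_j\sum_{\ag=\tau_j}(-1)^{|\alpha|}a_{1j\alpha}
\int\tilde u_j\,\partial^\alpha\psi .
\]
As $\tau_j>0$, each $\partial^\alpha\psi$ here is supported in $\Omega$. The sum
is therefore $O(H)$.
\end{proof}

\begin{proposition}\label{nec}
If $w$ is locally doubling and the range of \eqref{map} has finite codimension,
then $w\in\Al$.
\end{proposition}

\begin{proof}
A range of finite codimension is closed. So $\{f\in L^p_v:f\mathbf e\in\cL X\}$
is closed and of finite codimension in $L^p_v$. Since $C_0^\infty$ is dense in
$L^p_v$, this subspace has a finite dimensional complement $Z\subset C_0^\infty$.
By the open mapping theorem, for each $f\in L^p_v$ there are $u\in X$ and
$z\in Z$ with
\[
\cL u=(f+z)\mathbf e,\qquad\|u\|_X+\|vz\|_p\lesssim\|vf\|_p .
\]
A fundamental solution of $\det\cL$ and the adjugate of $\cL$ give smooth
solutions $u^z$ of $\cL u^z=z\mathbf e$, depending linearly on $z\in Z$.

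Let $B=B(x_0,r)$ with $r\le\Lambda(x_0)/100$, and take $f=v^{-q}\mathbf 1_B$. If
$5B$ meets the support of $z$, it lies in a compact set determined by $Z$, and
in that case we replace $u$ by $u-u^z$. In either case,
\[
\cL u=f\mathbf e\ \text{ in }5B,\qquad
\|v\,\partial^\alpha u_j\|_{p,5B}\lesssim\|vf\|_p\quad(\ag=\tau_j).
\]
For $2r\le\rho(y-x_0)\le4r$, apply Lemma \ref{mean} to $\partial^\alpha u_j$ on
$B(y,r/2)$. The ball $B(y,8r)$ is admissible and contains $B$, so
$\|v\|_{p,B(y,r/2)}\gtrsim\|v\|_{p,B}$. Hence
$H\lesssim\|vf\|_p/\|v\|_{p,B}$, and Lemma \ref{flux} gives
\[
\|v\|_{p,B}\int f\lesssim|B|\,\|vf\|_p .
\]
Since $\int f=\|v^{-1}\|_{q,B}^q$ and $\|vf\|_p=\|v^{-1}\|_{q,B}^{q-1}$, this is
\eqref{ap} for $v$ and $B$. Lemma \ref{comp}(b) completes the proof.
\end{proof}

\section{The Operators $\cS_M$}

In this section $w\in\Al$ and $I(w)\cap E=\emptyset$. Choose
$\lambda_1<\lambda_2$ with $I(v)\subset(\lambda_1,\lambda_2)$ and
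$[\lambda_1,\lambda_2]\cap(E+\ell)=\emptyset$. For some $\delta>0$,
\begin{equation}\label{gap}
2^{(\lambda_1+\delta)(k-j)}\lesssim v_k/v_j\lesssim2^{(\lambda_2-\delta)(k-j)}
\qquad(k\ge j).
\end{equation}
Let $\sigma,\tau\in[0,\ell]$ be integer multiples of every $\gamma_k$. Then
$\sigma$ and $\ell-\tau$ lie in $\Gamma$, so
\begin{equation}\label{miss}
[\lambda_1,\lambda_2]\ \text{ meets neither }\ \sigma+Q/q+\Gamma\ \text{ nor }\
\tau-Q/p-\Gamma .
\end{equation}
Let $G=\{\alpha:\ag+\sigma+Q/q<\lambda_1\}$, a finite and possibly empty set.
By \eqref{L1} and \eqref{gap}, the moments $\int x^\alpha f$, $\alpha\in G$, are
bounded functionals on $H^\sigma_v$. Let $\mathring H^\sigma_v$ be the subspace
on which they vanish.

\begin{lemma}\label{atoms}
Each $f\in\mathring H^\sigma_v$ is a convergent sum $\sum_{k\ge0}f_k$, where
$f_k\in\mathring H^\sigma_v$ depends linearly on $f$ and
$\sum_k\|f_k\|_{H^\sigma}^p\lesssim\|f\|_{H^\sigma}^p$. The support of $f_0$
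lies in $D_0$, and for $k\geq1$ that of $f_k$ lies in $\{2^{k-2}<\rho<2^k\}$.
\end{lemma}

\begin{proof}
Choose $\psi_\alpha\in C_0^\infty(\{1/2<\rho<1\})$ with
$\int x^\beta\psi_\alpha=\delta_{\alpha\beta}$ for $\alpha,\beta\in G$. Put
\[
g_k(x)=\sum_{\alpha\in G}2^{-k(Q+\ag)}\psi_\alpha(2^{-k\gamma}x)
\int y^\alpha\chi_kf\,dy .
\]
Then $F_k=\chi_kf-g_k\in\mathring H^\sigma_v$. Since
$\int y^\alpha\chi_kf=-\int y^\alpha(1-\chi_k)f$, \eqref{L1} and \eqref{gap} give
\[
\|g_k\|_{H^\sigma}\lesssim\sum_{\alpha\in G}\sum_{j\ge k}
2^{(j-k)(\ag+\sigma+Q/q)}\frac{v_k}{v_j}\|f\|_{H^\sigma(D_j)}
\lesssim\sum_{j\ge k}2^{-\delta(j-k)}\|f\|_{H^\sigma(D_j)} .
\]
By Young's inequality, $\sum\|g_k\|_{H^\sigma}^p\lesssim\|f\|_{H^\sigma}^p$. In
particular $F_k\to f$. Take $f_0=F_0$ and $f_k=F_k-F_{k-1}$.
\end{proof}

\begin{theorem}\label{S}
Let $M$ be smooth off the origin and homogeneous of degree $\sigma-\tau$. There
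is a bounded linear operator $\cS_M:H^\sigma_v\to H^\tau_v$ such that
\[
\widehat{\cS_Mf}=M\widehat f\ \text{ off the origin, for all }
f\in\mathring H^\sigma_v .
\]
Once $\lambda_1,\lambda_2$ are fixed, the formula for $\cS_M$ does not involve
$v$, and its bound depends on $v$ only through $\delta$ and the constants in
\eqref{ap} and \eqref{gap}.
\end{theorem}

\begin{proof}
It suffices to define $\cS_M$ on $\mathring H^\sigma_v$ and compose with the
projection $f\mapsto f-\sum_{\alpha\in G}\psi_\alpha\int x^\alpha f$. Put
\[
\mu=\tau-\sigma-Q,\qquad e_1=\tau-Q/p-\lambda_1,\qquad e_2=\tau-Q/p-\lambda_2 .
\]
By \eqref{miss}, $\Pi_{e_1}=\Pi_{e_2}$. With $K$ from Lemma \ref{kernel}, each
dilate $K^{(k)}(x)=2^{k\mu}K(2^{-k\gamma}x)$ has transform $M$ off the origin.
Decompose $f$ by Lemma \ref{atoms} and let $U_k=K^{(k)}*f_k$. For $k\ge1$ this
function is smooth near $0$. Set
\[
P_0=0,\quad P_k=\Pi_{e_1}U_k\ \ (k\ge1),\qquad u_k=U_k-P_k,\qquad
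\cS_Mf=\sum_{k\ge0}u_k .
\]
We claim that
\begin{equation}\label{block}
\|u_k\|_{H^\tau(D_j)}\lesssim(1+|j-k|)\,2^{-\delta|j-k|}\|f_k\|_{H^\sigma}.
\end{equation}
Given this, Young's inequality shows that the series converges in $H^\tau_v$
with the required bound. The statement on transforms then follows from
convergence as tempered distributions.

Let $N_k=2^{k\mu}\|f_k\|_1$. By \eqref{L1},
$N_k\lesssim2^{k(\tau-Q/p)}v_k^{-1}\|f_k\|_{H^\sigma}$. Hence, for $\nu=1,2$,
any function $h$ with
\begin{equation}\label{pt}
|\partial^\beta h|\lesssim N_k\,2^{-j\bg}\,2^{(j-k)e_\nu}\quad\text{on }D_j
\qquad(\bg\le\tau)
\end{equation}
satisfies
$\|h\|_{H^\tau(D_j)}\lesssim(v_j/v_k)2^{-(j-k)\lambda_\nu}\|f_k\|_{H^\sigma}$.
By \eqref{gap} this is $O(2^{-\delta|j-k|}\|f_k\|_{H^\sigma})$ when $\nu=1$ and
$j\le k$, and also when $\nu=2$ and $j\ge k-2$. Four estimates now prove
\eqref{block}.

(i) \emph{The function $u_k$ for $j\le k-3$.} For $k\ge1$ and all $\beta$,
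\eqref{kb} gives
\begin{equation}\label{inner}
|\partial^\beta U_k|\lesssim N_k2^{-k\bg}\quad\text{on }\{\rho\le2^{k-3}\}.
\end{equation}
By Lemma \ref{taylor}, $u_k$ satisfies \eqref{pt} with $\nu=1$.

(ii) \emph{The polynomial $P_k$ for $j\ge k-2$.} Its monomials have degree less
than $e_2$. By \eqref{inner}, it satisfies \eqref{pt} with $\nu=2$.

(iii) \emph{The function $U_k$ for $j\ge k+3$.} Fix $x\in D_j$. By \eqref{kb},
the function $h(y)=(\partial^\beta K^{(k)})(x-y)$ satisfies the hypothesis of
Lemma \ref{taylor} with $R=2^{j-2}$ and $A=(1+j-k)2^{j(\mu-\bg)}$. Let
$e=\lambda_2-\sigma-Q/q=\mu-e_2$. By \eqref{miss}, $\ag<e$ means $\alpha\in G$,
so $\int f_k\,\Pi_eh=0$. Thus
\[
|\partial^\beta U_k(x)|\lesssim A\,2^{(k-j)e}\|f_k\|_1
=(1+j-k)N_k2^{-j\bg}2^{(j-k)e_2},
\]
which is \eqref{pt} with $\nu=2$, up to the factor $1+j-k$.

(iv) \emph{The function $U_k$ for $|j-k|\le2$.} Write $U_k=U_k'+U_k''$ according
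to $K=K'+K''$. Since $K''$ is smooth, $U_k''$ satisfies \eqref{pt}. For
$\bg\le\tau$ let $\kappa_\nu=(\ii\xi)^\beta(1-\chi)Mh_{\nu,\sigma}$,
$1\le\nu\le n$. These functions vanish near $0$ and are homogeneous of degree
$\bg-\tau\le0$ for large $\xi$, so they are Mikhlin symbols. By \eqref{unit},
\[
2^{k(\bg-\tau)}\partial^\beta U_k'
=\sum_{\nu=1}^n\kappa_\nu(2^{k\gamma}D)\,\partial_\nu^{\sigma/\gamma_\nu}f_k .
\]
Lemma \ref{ext}(b) gives $\|U_k'\|_{H^\tau(D_j)}\lesssim\|f_k\|_{H^\sigma}$.
\end{proof}

\section{Mapping Properties}

Let $\cL'$ be the formal transpose of $\cL$ for the bilinear pairing
$\int f\cdot g$. For real $d$ put
\[
\mathcal X_d=\prod_j\cP_{d+\tau_j-\ell},\qquad
\mathcal Y_d=\prod_i\cP_{d+\sigma_i-\ell},\qquad
\mathcal Z_d=\prod_i\cP_{d-\sigma_i}.
\]
All three vanish unless $d\in\Gamma$. Let $\cN_d$ be the kernel of $\cL$ on
$\mathcal X_d$, let $\cN_d'$ be the kernel of $\cL'$ on $\mathcal Z_d$, and let
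$\pi(d)=\dim\cP_d$.

\begin{lemma}\label{poly}
$\cL$ maps $\mathcal X_d$ onto $\mathcal Y_d$, and
\begin{align*}
\dim\cN_d&=\sum_i[\pi(d+\tau_i-\ell)-\pi(d+\sigma_i-\ell)],\\
\dim\cN'_d&=\sum_i[\pi(d-\sigma_i)-\pi(d-\tau_i)].
\end{align*}
Both dimensions are positive for every $d\in\Gamma$.
\end{lemma}

\begin{proof}
Under the nondegenerate pairing $(P,R)\mapsto\sum_i(R_i(\partial)P_i)(0)$, the
transpose of $\cL:\mathcal X_d\to\mathcal Y_d$ is multiplication by a polynomial
matrix whose determinant is not identically zero. That map is injective, so
$\cL$ is onto. Likewise $\cL'$ maps $\mathcal Z_d$ onto $\prod_j\cP_{d-\tau_j}$.
The formulas follow.

If $r\ge0$ is an integer multiple of every $\gamma_k$, then
\begin{equation}\label{count}
\pi(d)-\pi(d-r)=\#\{\alpha:\ag=d,\ \alpha_1<r/\gamma_1\}.
\end{equation}
So all terms in both sums are nonnegative. The number \eqref{count} is positive
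when $d\in\Gamma$ and $r>0$, because we can repeatedly lower $\alpha_1$ by
$r/\gamma_1$ and raise $\alpha_2$ by $r/\gamma_2$. This applies to the term
$i=m$ of the first sum and the term $i=1$ of the second.
\end{proof}

\begin{lemma}\label{far}
If $T:X\to Y$ is Fredholm, then $\|u\|_X\lesssim\|Tu\|_Y$ and
$\|\phi\|_{Y^*}\lesssim\|T^*\phi\|_{X^*}$ for all $u,\phi\in C_0^\infty$ that
vanish on a sufficiently large ball about $0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of unit vectors, with supports leaving every
compact set, whose images tend to $0$. Since $T$ and $T^*$ are Fredholm, a
subsequence converges in norm. In $X$ the limit vanishes almost everywhere. In
$Y^*$ it vanishes on the dense set of functions of compact support. Either way a
unit vector equals zero, which is absurd.
\end{proof}

\begin{theorem}\label{main}
Let $\cL$ be a semielliptic system \eqref{sys}, let $1<p<\infty$, and let $w$ be
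a locally doubling weight.

a) The mapping \eqref{map} is Fredholm if and only if $w\in\Al$ and
$I(w)\cap E=\emptyset$.

b) In that case let $s$ be any point of $I(w)$, and put
\[
\cN=\bigoplus_{d<-s-Q/p}\cN_d,\qquad\cN'=\bigoplus_{d<s+\ell-Q/q}\cN_d' .
\]
The kernel is $\cN$, the range is
$\{f\in Y:\int f\cdot P=0\text{ for all }P\in\cN'\}$, and the index is
$\dim\cN-\dim\cN'$.

c) The mapping \eqref{map} is an isomorphism if and only if both $w$ and
$\Lambda^\ell w$ belong to $\Ap$.
\end{theorem}

\begin{proof}
Assume first that $w\in\Al$ and $I(w)\cap E=\emptyset$. We prove the statements
in (b), which imply the Fredholm property.

\emph{The kernel.} By \eqref{pn}, a nonzero element of $\mathcal X_d$ or
$\mathcal Y_d$ has norm on $D_j$ comparable to $w_j2^{j(d+Q/p)}$. This sequence
has growth interval $I(w)+d+Q/p$, which omits $0$. So the polynomials in $X$ and
in $Y$ are exactly $\bigoplus\mathcal X_d$ and $\bigoplus\mathcal Y_d$, summed
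over $d<-s-Q/p$. By Lemma \ref{poly}, every polynomial in $Y$ lies in $\cL X$.
If $u\in X$ and $\cL u=0$, then $\widehat u$ is supported at $0$, so $u$ is a
polynomial. Hence the kernel is $\cN$.

\emph{The range.} Let $\mathcal Z=\bigoplus_{d<s+\ell-Q/q}\mathcal Z_d$. It is a
finite dimensional subspace of $Y^*$, with common null space
$\prod_i\mathring H^{\sigma_i}_v$. For $P\in\cN'$ we have $\int\cL u\cdot P=0$
when $u\in X$ has compact support, and so for all $u\in X$.

Conversely, suppose $f\in Y$ annihilates $\cN'$. The functionals
$P\mapsto\int\cL\varphi\cdot P$ on $\mathcal Z$, with $\varphi\in C_0^\infty$,
form a linear space with common null space $\cN'$. So one of them equals
$P\mapsto\int f\cdot P$. Then $g=f-\cL\varphi$ belongs to
$\prod_i\mathring H^{\sigma_i}_v$. The entry $M_{ji}$ of $L^{-1}$ is homogeneous
of degree $\sigma_i-\tau_j$. By Theorem \ref{S}, the formula
$u_j=\sum_i\cS_{M_{ji}}g_i$ defines $u\in X$, and the transform of $\cL u-g$ is
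supported at $0$. Thus $\cL u-g$ is a polynomial in $Y$ and lies in $\cL X$.
Therefore $f\in\cL X$, and (b) is proved.

\emph{Necessity in} (a). Let \eqref{map} be Fredholm. By Proposition \ref{nec},
$w\in\Al$. Fix $d\in\Gamma$, and let $j<k$ be large.

Choose $0\ne P\in\cN_d$, and put $u=(\chi_k-\chi_j)P$ and
$b_i=w_i2^{i(d+Q/p)}$. Then $u=P$ on $D_i$ for $j<i<k$, while $\cL u$ is
supported in $D_j\cup D_k$ and has norm $O(b_j+b_k)$. By Lemma \ref{far} and
\eqref{pn},
\begin{equation}\label{h1}
\sum_{j<i<k}b_i^p\lesssim b_j^p+b_k^p .
\end{equation}
Lemma \ref{seq}(b) gives $-Q/p-d\notin I(w)$.

Next choose $0\ne P\in\cN_d'$, and put $\phi=(\chi_k-\chi_j)P$ and
$c_i=2^{i(d+Q/q)}/v_i$. The $\nu$th component of $\cL'\phi$ is
$O(2^{i(d-\tau_\nu)})$ on $D_i$ for $i=j,k$, and vanishes elsewhere. By
\eqref{L1}, $\|\cL^*\phi\|_{X^*}\lesssim c_j+c_k$. To bound $\phi$ from below,
pick a component $P_\nu\ne0$ and $\eta\in C_0^\infty(\{1/2<\rho<1\})$ with
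$\int\eta P_\nu=1$. The functions
\[
\eta_i(x)=v_i^{-1}2^{i(\sigma_\nu-Q/p)}\eta(2^{-i\gamma}x)
\]
are supported in the disjoint sets $D_i$, are bounded in $H^{\sigma_\nu}_v$, and
satisfy $\int\eta_iP_\nu=c_i$. Test $\phi$ on $\sum_{j<i<k}c_i^{q-1}\eta_i$,
placed in the $\nu$th component. With Lemma \ref{far} this gives
\begin{equation}\label{h2}
\sum_{j<i<k}c_i^q\lesssim\|\phi\|_{Y^*}^q\lesssim c_j^q+c_k^q .
\end{equation}
By Lemma \ref{seq}(b) with exponent $q$, $0\notin d+Q/q-\ell-I(w)$. Since $d$
was arbitrary, $I(w)\cap E=\emptyset$.

\emph{Proof of} (c). The spaces $\cN_0$ and $\cN_0'$ are nonzero. So by (a) and
(b), \eqref{map} is an isomorphism exactly when $w\in\Al$ and
$I(w)\subset(-Q/p,Q/q-\ell)$. By Lemma \ref{global}, this says that $w$ and
$\Lambda^\ell w$ are in $\Ap$.
\end{proof}

\section{Variable Coefficients}

Let $CMO$ be the closure of $C_0^\infty$ in the $BMO$ seminorm. It contains
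every continuous function with a limit at infinity. It also contains
$g(\log\rho)$ whenever $g\in C^1(\R)$ and $g'(t)\to0$ as $|t|\to\infty$. To see
this, make $g$ constant on each side of a long interval; the error is a function
of $\log\rho\in BMO$ with small Lipschitz constant. So bounded members of $CMO$
can be discontinuous and can oscillate at infinity.

We consider
\[
\cA u=\sum_{\ag\le\ell}A_\alpha(x)\partial^\alpha u
\]
on the spaces $X$, $Y$ belonging to \eqref{op}, under these hypotheses:
\begin{itemize}
\item The entries of the array $A=(A_\alpha)_{\ag=\ell}$ are in
$L^\infty\cap CMO$.
\item Each point of the essential range $\mathcal K$ of $A$ is the coefficient
array of a semielliptic operator \eqref{op}.
\item For $\ag<\ell$, the function $\Lambda^{\ell-\ag}A_\alpha$ is measurable
and bounded, and tends to $0$ at infinity.
\end{itemize}
We identify points of the compact set $\mathcal K$ with operators.

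The next lemma carries Uchiyama's compactness theorem \cite{U} over to the
operators $\cS_M$, and so beyond the class $\Ap$. Its first step is the
conjugation argument of Coifman, Rochberg and Weiss \cite{CRW}.

\begin{lemma}\label{comm}
Let $w\in\Al$ and $I(w)\cap E=\emptyset$. Let $\cS=\cS_M$ be as in
Theorem \ref{S}, with $\sigma=\tau=0$. If $b\in L^\infty\cap CMO$, then
$[b,\cS]$ is compact on $L^p_v$.
\end{lemma}

\begin{proof}
First let $b$ be real and bounded, with $\|b\|_{BMO}\le\varepsilon$, and write
$b_B$ for its mean on $B$. By Lemma \ref{ext}(a), (F1) and H\"older's
inequality, for small $\varepsilon$ and all admissible $B$,
\[
\|e^{b-b_B}v\|_{p,B}\lesssim\|v\|_{p,B},\qquad
\|e^{b_B-b}v^{-1}\|_{q,B}\lesssim\|v^{-1}\|_{q,B}.
\]
Thus $e^bv\in\Al$, with a constant independent of $b$. The product of the left
sides is at least $|B|$, so both inequalities can be reversed. By
Lemma \ref{comp}, $(e^bv)_j\approx e^{m_j}v_j$, where $m_j$ is the mean of $b$ on
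$B(0,2^j)$. Since $|m_k-m_j|\le2^Q\varepsilon|k-j|$, the weight $e^bv$ satisfies
\eqref{gap} with $\delta/2$ in place of $\delta$, if $\varepsilon$ is small.

By Theorem \ref{S}, the entire operator function $e^{zb}\cS e^{-zb}$ is bounded
on $L^p_v$ for $|z|\le1$, uniformly in such $b$. Cauchy's estimate for its
derivative at $0$, and linearity in $b$, give
\[
\|[b,\cS]\|\lesssim\|b\|_{BMO}\qquad(b\in L^\infty).
\]
We may therefore assume $b\in C_0^\infty$.

Let $\zeta$ be the indicator function of a ball $B(0,R)$ containing the support
of $b$. By Theorem \ref{S}, $\cS$ is bounded for the weights
$\Lambda^{\pm\delta/2}v$. Hence
\[
[b,\cS]-[b,\zeta\cS\zeta]=b\cS(1-\zeta)-(1-\zeta)\cS b
\]
has norm $O(R^{-\delta/2})$ on $L^p_v$. If $f=\zeta f\in\mathring H^0_v$, then
$\cS f-M(D)f$ is a polynomial. Its degree is bounded independently of $f$, by
\eqref{L1} and the decay of $M(D)f$. So $\zeta(\cS-M(D))\zeta$ has finite rank.

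It remains to show that $\zeta[b,M(D)]\zeta$ is compact. With $K_i$ as in the
proof of Lemma \ref{kernel}, we have $M(D)f=\sum_iK_i*f$ in $L^2$ and
$\sum_i|K_i|\lesssim\rho^{-Q}$. Also $|b(x)-b(y)|\lesssim\rho(x-y)$. So the
commutator is an integral operator with kernel $O(\rho(x-y)^{1-Q})$. The part
where $\rho(x-y)<t$ is dominated by $Ct\mathcal M$, and has norm $O(t)$ on
$L^p_v(B(0,R))$ by Lemma \ref{ext}(a) and (F1). The rest has a bounded kernel on
a bounded set. Such an operator is compact on $L^p_v$, because $v\in L^p_{loc}$
and $v^{-1}\in L^q_{loc}$ make it a Hille--Tamarkin operator.
\end{proof}

Compact commutators were applied to equations with coefficients of vanishing
mean oscillation by Iwaniec and Sbordone \cite{IS}. The use of Gelfand theory
below follows Cordes and Herman \cite{CH}.

\begin{theorem}\label{var}
Let $\cA$ be as above, and let $w\in\Al$. Then $\cA:X\to Y$ is Fredholm if and
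only if $I(w)\cap E=\emptyset$.
\end{theorem}

\begin{proof}
\emph{Lower order terms are compact.} Let $\ag<\ell$. By approximation in
operator norm we may assume that $A_\alpha$ has compact support, and then
replace $u$ by $\chi_ku$ for a fixed $k$. By \eqref{unit},
\[
\partial^\alpha u=\chi(t^\gamma D)\partial^\alpha u
+t^{\ell-\ag}\sum_\nu\kappa_\nu(t^\gamma D)\,\partial_\nu^{\ell_\nu}u,
\qquad\kappa_\nu=(1-\chi)(\ii\xi)^\alpha h_{\nu,\ell}.
\]
After multiplication by $A_\alpha$, the first term has a bounded kernel on a
bounded set, and is compact. The second has norm $O(t^{\ell-\ag})$ by
Lemma \ref{ext}(a) and (F2). Let $t\to0$. From now on we drop these terms.

\emph{Sufficiency.} Let $\mathcal H$ be the algebra of smooth functions on
$\R^n\setminus\{0\}$ that are homogeneous of degree $0$. The map $M\mapsto\cS_M$
is a unital homomorphism on $\mathcal H$, modulo operators of finite rank on
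$L^p_v$. Indeed $\cS_M\cS_{M'}-\cS_{MM'}$ maps a subspace of finite codimension
into the polynomials in $L^p_v$, and the other identities are checked in the
same way.

Fix $\cL_0\in\mathcal K$, and let $\cS:Y\to X$ be the matrix of operators that
Theorem \ref{S} assigns to $L_0^{-1}$. The same reasoning shows that, modulo
finite rank,
\[
\cL_0\cS=\mathrm{Id},\qquad
\cA\cS=\sum_{\ag=\ell}A_\alpha\,\cS_{(\ii\xi)^\alpha L_0^{-1}}=:T .
\]
By Theorem \ref{main}, $\cL_0$ is Fredholm, and hence so is $\cS$. It suffices
to show that $T$ is Fredholm.

Let $\mathcal C$ consist of the $b\in L^\infty$ that commute with every $\cS_M$,
$M\in\mathcal H$, modulo compact operators. It is a unital algebra, and contains
the inverse of any member invertible in $L^\infty$. By Lemma \ref{comm} it
contains the entries of $A$ and their conjugates. The cosets of $\mathcal C$ and
of the $\cS_M$ generate a commutative closed subalgebra $\mathfrak B$ of the
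Calkin algebra of $L^p_v$.

Let $\omega$ be a character of $\mathfrak B$. The $M\in\mathcal H$ with
$\omega(\cS_M)=0$ form a proper ideal. By compactness of $\{\rho=1\}$ they have
a common zero $\xi\ne0$, so $\omega(\cS_M)=M(\xi)$ for all $M$. Apply $\omega$
to $A$ entrywise. The function $|A-\omega(A)|^2\in\mathcal C$ is annihilated by
$\omega$, so it is not invertible in $L^\infty$. Thus $\omega(A)$ is a point
$\cL_1$ of $\mathcal K$, and
\[
\omega(\det T)=\det\big(L_1(\xi)L_0(\xi)^{-1}\big)\ne0 .
\]
Hence $\det T$ is invertible in $\mathfrak B$. By Cramer's rule $T$ is
invertible modulo compact operators.

\emph{Necessity.} We adapt the test functions used for Theorem \ref{main}, letting
the polynomial drift from one shell to the next. Since $A\in CMO$, its mean
oscillation on $B(0,2^{i+1})$ tends to $0$ as $i\to\infty$. Let $\cL_i$ be a
point of $\mathcal K$ nearest to the mean of $A$ on that ball. The mean of
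$|A-\cL_i|$ on the ball tends to $0$, and therefore $\cL_{i+1}-\cL_i\to0$. As $A$
is bounded, the reverse H\"older inequalities on admissible balls give
\begin{equation}\label{osc}
\begin{split}
\|v(A-\cL_i)\|_{p,D_{i-1}\cup D_i}&=o(\|v\|_{p,D_i}),\\
\|v^{-1}(A-\cL_i)\|_{q,D_{i-1}\cup D_i}&=o(\|v^{-1}\|_{q,D_i}).
\end{split}
\end{equation}

Fix $d\in\Gamma$. By Lemma \ref{poly}, the space $\cN_d(\cL)$ has constant
positive dimension for $\cL\in\mathcal K$. The orthogonal projection onto it is
thus uniformly continuous on $\mathcal K$. Projecting and normalizing
successively, we obtain for large $i$ unit vectors $P_i\in\cN_d(\cL_i)$ with
$P_{i+1}-P_i\to0$. Put $\theta_i=\chi_i-\chi_{i-1}$ and
$u=\sum_{j<i\le k}\theta_iP_i$, and let $b_i$, $c_i$ be as in \eqref{h1} and
\eqref{h2}. On $D_i$, for $j<i<k$,
\[
u=P_i+(1-\chi_i)(P_{i+1}-P_i).
\]
By \eqref{pn} and \eqref{osc}, on this shell $u$ has norm $\approx b_i$ and
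$\cA u$ has norm $o(b_i)$. On $D_j\cup D_k$ the norm of $\cA u$ is $O(b_j+b_k)$.
Apply Lemma \ref{far}. For large $j$ the terms $o(b_i)$ can be absorbed, and
\eqref{h1} follows.

Likewise choose unit vectors $P_i\in\cN_d'(\cL_i)$ with $P_{i+1}-P_i\to0$, and
put $\phi=\sum_{j<i\le k}\theta_iP_i$. Here $Y^*$ has norm $\|v^{-1}\phi\|_q$.
By \eqref{pn} for $v^{-1}$ and $q$, we have $\|v^{-1}\phi\|_{q,D_i}\approx c_i$
for $j<i<k$. For $u\in X$,
\[
\int\cA u\cdot\phi=\sum_i\int(\cA-\cL_i)u\cdot\theta_iP_i+\int u\cdot g,
\qquad g=\sum_i\cL_i'(\theta_iP_i).
\]
On $D_i$ with $j<i<k$ we have
$g=\cL_i'(\chi_iP_i)-\cL'_{i+1}(\chi_iP_{i+1})=o(2^{i(d-\ell)})$. For $i=j,k$ we
have $g=O(2^{i(d-\ell)})$ on $D_i$. By \eqref{osc}, \eqref{L1} and H\"older's
inequality,
\[
\|\cA^*\phi\|_{X^*}^q\lesssim c_j^q+c_k^q+\sum_{j<i<k}o(c_i^q).
\]
Lemma \ref{far} now gives \eqref{h2}. As before, \eqref{h1} and \eqref{h2} for
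all $d\in\Gamma$ imply $I(w)\cap E=\emptyset$.
\end{proof}

We do not compute the index in Theorem \ref{var}, and we make no claim that
$w\in\Al$ is necessary when the coefficients vary.

\section{Examples}

\begin{example}
Take the operator \eqref{op} and $w=\Lambda^s$. Then \eqref{map} is Fredholm
exactly when $s\notin E$. By \eqref{count}, its kernel and cokernel have
dimensions $mN(-s-Q/p)$ and $mN(s+\ell-Q/q)$, where
\[
N(t)=\#\{\alpha:\ \ag<t,\ \alpha_1<\ell_1\}.
\]
For $Q>\ell$ this recovers Hile's interval of isomorphism. For $Q\le\ell$ no
locally doubling weight gives an isomorphism.

For instance, $\partial_1^3+\partial_2^2$ in $\R^2$ has $\gamma=(1,3/2)$ and
$Q=5/2<\ell=3$. For $p=2$ we find $E=\frac14+\frac12\mathbb Z$. When
$-7/4<s<-5/4$, the kernel consists of the constants and the range of the
functions with integral zero.
\end{example}

\begin{example}
The Stokes system $(\varpi,u)\mapsto(\nabla\varpi-\Delta u,\operatorname{div}u)$
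has the form \eqref{sys}, with $\tau=(1,2,\dots,2)$, $\sigma=(0,\dots,0,1)$ and
$Q=n$. For locally doubling $w$, it is an isomorphism exactly when $w^p$ and
$(1+|x|)^{2p}w^p$ are classical Muckenhoupt $A_p$ weights.
\end{example}

\begin{example}
Each condition in \eqref{fred} can fail alone. Let $a>0$ and
$w=(1+|x_1|)^a\Lambda^{s-a\gamma_1}$. This weight is locally doubling, with
$I(w)=\{s\}$. There are arbitrarily large admissible balls centered on
$\{x_1=0\}$, and a direct computation shows that $w\in\Al$ exactly when $a<1/q$.
For $a\ge1/q$ the range of \eqref{map} has infinite codimension, whatever the
value of $s$.

Next let $c>0$ and
\[
\log w=st+ct\sin\log(1+t),\qquad t=\log\Lambda .
\]
The right side is Lipschitz in $t$, so $w\in\Al$. Its derivative stays between
$s-\sqrt2c$ and $s+\sqrt2c$, and is arbitrarily close to either bound on
arbitrarily long intervals. Hence $I(w)=[s-\sqrt2c,s+\sqrt2c]$. Take the
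Laplacian in $\R^3$, with $p=2$, $s=-1$ and $c=2/5$. Then
$\Lambda^{-7/5}\le w\le\Lambda^{-3/5}$, and both of these powers give
isomorphisms. Yet $I(w)$ contains $-1/2\in E$, so for $w$ itself the mapping is
not Fredholm.
\end{example}

\begin{example}\label{heat}
Theorem \ref{main} is false without the doubling hypothesis. Let
$\cL=\partial_t-\Delta$ in $\R^3\times\R$ and $p=2$, so that $Q=5$. For the
weight $1$, \eqref{map} is an isomorphism $X_1\to Y_1$. A solution of $\cL u=0$
in $\{t<T\}$ that is square integrable there must vanish, since the interior
estimate on backward cylinders of radius $R$ gives
$|u|\lesssim R^{-5/2}\|u\|_2$.

Now let $w=\min(1,e^{-t})$. The last remark shows that \eqref{map} is
injective. Given $f\in Y$, solve $\cL u_T=f\mathbf 1_{t<T}$ in $X_1$. By the same
remark, $u_T=u_{T'}$ on $\{t<T\}$ whenever $T<T'$. These functions therefore
define a solution $u$ of $\cL u=f$, with
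\[
\|u\|^2_{X_1(t<T)}\lesssim\|f\|^2_{Y_1(t<T)}\qquad\text{for all }T.
\]
Since $w^2=\int_0^\infty\mathbf 1_{t<T}\,2e^{-2T}dT$, integration in $T$ gives
$\|u\|_X\lesssim\|f\|_Y$. So \eqref{map} is an isomorphism. But $w$ is not
locally doubling, as the balls of radii $R/4$ and $R/2$ about $(0,R^2)$ show. In
particular $w\notin\Al$.
\end{example}

\end{document}
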